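# Measuring Many-Body Distribution Functions at High Density using Test-Particle Displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact, bin-free expressions for the $n$-body distribution functions of a fluid in which each test particle is either inserted or supplied by displacing a particle already present. For soft-core interactions, including the Weeks–Chandler–Andersen (WCA) and truncated Lennard-Jones potentials, we prove that the variance of the measured $n$-body density grows at most as a power of the chemical potential. This holds for every $n$ and in any phase, and the exponent in the bound cannot be lowered in general. We also prove that the variance of test-particle insertion grows exponentially in the WCA fluid.

---

The distribution functions $g^{(n)}$ connect the arrangement of the particles in a fluid to its thermodynamics [1]. The pair function is measured routinely, but functions with $n\ge3$ are needed to test closures such as the superposition approximation [2], to evaluate the multiparticle expansion of the entropy [3], and to detect the onset of crystalline order [4]. These questions matter most in dense fluids, where many-body correlations are strongest.

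Three kinds of measurement are available. Distance histograms [4,5] trade resolution against noise, and the trade worsens with each additional variable. Building on earlier test-particle methods [6,7], Stones and Aarts [8] found a hierarchy which gives $g^{(n)}$ at specified positions by insertion. Insertion relies on rare holes, however, and their three-particle method failed at $\rho\sigma^2\approx0.77$ in a two-dimensional WCA fluid. Inserting fewer particles delays the breakdown but eventually reintroduces histograms. Force sampling [9–12] instead removes the bins by integration by parts. It remains usable in dense fluids [13] and has recently been extended to functions of several variables [14], but its standard estimates can be negative and collect noise from particles far from the positions of interest. We know of no bin-free method whose variance has been proved to grow less than exponentially with the chemical potential $\mu$.

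In this Letter, we construct such a method. Instead of waiting for a hole, we move a nearby particle onto the required site and weight the move using its mirror image, which keeps the measurement exact and the weights small. The resulting hierarchy contains that of Ref. [8] as a special case. We bound its noise for all $n$, specialise to $g^{(2)}$ and $g^{(3)}$ in a homogeneous fluid, and compare with insertion and force sampling. All results are analytical, and the longer proofs are given in the Supplemental Material.

We work in the grand ensemble in $d$ dimensions, with activity $z\propto e^{\beta\mu}$ and $\beta=1/k_{\rm B}T$. A snapshot $X$ is the set of positions of the mobile particles. Let $\Psi(\mathbf x|Y)$ be the energy of adding a particle at $\mathbf x$ to a configuration $Y$, including any external field and fixed particles, and let $\lambda(\mathbf x|Y)=z\exp[-\beta\Psi(\mathbf x|Y)]$. Relabelling the terms of the grand partition sum gives, for any non-negative $F$ and $G$ [6,15],

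$$\Big\langle\sum_{\mathbf x\in X}F(\mathbf x,X\setminus\mathbf x)\Big\rangle=\Big\langle\int\mathrm d\mathbf x\,\lambda(\mathbf x|X)F(\mathbf x,X)\Big\rangle,\tag{1}$$

$$\langle\lambda(\mathbf s|X)\,G(X)\rangle=\rho^{(1)}(\mathbf s)\,\langle G\rangle_{\mathbf s}.\tag{2}$$

Here $\rho^{(n)}$ is the $n$-body density, and $\langle\cdots\rangle_{\mathbf s^m}$ is an average with additional particles fixed at $\mathbf s^m\equiv\mathbf s_1,\dots,\mathbf s_m$. Applying Eq. (2) at $k=n-m$ sites in turn gives the insertion hierarchy of Ref. [8] in the form

$$D\equiv\frac{\rho^{(n)}(\mathbf s^n)}{\rho^{(m)}(\mathbf s^m)}=\langle\hat I\rangle_{\mathbf s^m},\qquad\hat I(X)=\prod_{j=m+1}^n\lambda_j(\mathbf s_j|X),\tag{3}$$

where the subscript $j$ indicates that particles are fixed at $\mathbf s^{j-1}$.

To avoid insertion, we surround the site $\mathbf s$ by a spherical window whose radius $h(Y)$ may depend on the other particles $Y$. Its inverse volume is $K(Y)=1/[\omega_dh(Y)^d]$, with $\omega_d$ the volume of the unit ball. Provided that $\lambda>0$ in the window,

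$$K(Y)\int_{|\boldsymbol\xi|<h(Y)}\mathrm d\boldsymbol\xi\;\frac{2\lambda(\mathbf s+\boldsymbol\xi|Y)}{\lambda(\mathbf s+\boldsymbol\xi|Y)+\lambda(\mathbf s-\boldsymbol\xi|Y)}=1,\tag{4}$$

because the values of the integrand at $\pm\boldsymbol\xi$ sum to 2.

We next introduce a switch $\chi(Y)$, equal to 0 or 1, and assign two kinds of weight to a snapshot:

$$W(X\to X)=[1-\chi(X)]\,\lambda(\mathbf s|X),\tag{5a}$$

$$W(X\to Y)=\chi(Y)K(Y)\,\Theta\big(h(Y)-|\boldsymbol\xi|\big)\,\frac{2\lambda(\mathbf s|Y)}{\lambda(\mathbf s+\boldsymbol\xi|Y)+\lambda(\mathbf s-\boldsymbol\xi|Y)},\tag{5b}$$

where $\Theta$ is the step function. The first describes an insertion at $\mathbf s$. The second describes the displacement to $\mathbf s$ of a particle of $X$ found at $\mathbf s+\boldsymbol\xi$, and $Y$ is the snapshot *without* that particle.

Multiply Eq. (5b) by $G(Y)$, sum over particles and average. By Eqs. (1) and (4), the result is $\langle\chi(X)\lambda(\mathbf s|X)G(X)\rangle$. Adding the insertion term and using Eq. (2),

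$$\Big\langle\sum_YW(X\to Y)\,G(Y)\Big\rangle=\rho^{(1)}(\mathbf s)\,\langle G\rangle_{\mathbf s}.\tag{6}$$

The right-hand side is again a grand-canonical average, so the step can be repeated at the next site. Defining

$$\hat D[G]=\sum_{Y_{m+1},\dots,Y_n}W_{m+1}(X\to Y_{m+1})\cdots W_n(Y_{n-1}\to Y_n)\,G(Y_n),\tag{7}$$

we find after $k$ steps that

$$\langle\hat D[G]\rangle_{\mathbf s^m}=D\,\langle G\rangle_{\mathbf s^n}.\tag{8}$$

Finally, writing $\hat D\equiv\hat D[1]$ and $g^{(n)}=\rho^{(n)}/\prod_i\rho^{(1)}(\mathbf s_i)$, we obtain

$$g^{(n)}(\mathbf s^n)=g^{(m)}(\mathbf s^m)\,\frac{\langle\hat D\rangle_{\mathbf s^m}}{\prod_{i=m+1}^n\rho^{(1)}(\mathbf s_i)}.\tag{9}$$

Equation (9) is the displacement hierarchy. It is exact for any windows and switches, and does not assume pairwise additivity. No histogram is needed if we take $m=0$ in an inhomogeneous fluid, or $m=1$ in a homogeneous one, where any existing particle can serve as $\mathbf s_1$. The choice $\chi\equiv0$ recovers Eq. (3). The choice $\chi\equiv1$ involves no insertions, and since $z$ then cancels and particles are only moved, it also applies at fixed particle number.

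We now choose $h$ and $\chi$ to control the noise. Consider a pair potential $u$ of finite range, which we take as the unit of length, satisfying

$$ar^{-\alpha}-b\le\beta u(r)\le a'r^{-\alpha}\qquad(r<1),\tag{10}$$

with positive constants and $\alpha>d$. Writing $\delta^2_{\boldsymbol\xi}f(\mathbf y)=\tfrac12[f(\mathbf y+\boldsymbol\xi)+f(\mathbf y-\boldsymbol\xi)]-f(\mathbf y)$, we assume the curvature bound

$$\delta^2_{\boldsymbol\xi}\,\beta u(\mathbf y)\le\kappa(r)\,\xi^2\quad\text{for }r=|\mathbf y|,\ |\boldsymbol\xi|\le\min\{1,\kappa(r)^{-1/2}\},\tag{11}$$

where $4r^{-2}\le\kappa(r)\le Br^{-\alpha-2}$ for $r<2$, and $\kappa=0$ otherwise. The WCA potential [16] and the truncated and shifted Lennard-Jones potential qualify, with $\alpha=12$ and $\kappa=Br^{-14}$ for large enough $B$. Their Hessians are $O(r^{-14})$, and the downward jump of $u'$ at the Lennard-Jones cutoff only lowers $\delta^2_{\boldsymbol\xi}u$.

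We also allow hard walls, finitely many fixed solute particles interacting through $u$, and an external field with $\beta\phi\ge-b$. Let $\ell\le1$ be no larger than the distance from any site to a wall, and such that $\delta^2_{\boldsymbol\xi}\beta\phi\le\xi^2/\ell^2$ at each site for $|\boldsymbol\xi|\le\ell$. In bulk we may take $\ell=1$. Our choice is

$$h^{-2}=\ell^{-2}+\sum_{\mathbf y}\kappa(|\mathbf y-\mathbf s|),\qquad\chi(Y)=1\ \text{ if and only if }\ \lambda(\mathbf s|Y)>K(Y),\tag{12}$$

where the sum runs over $Y$ and all fixed particles.

This choice has two consequences. First, $h$ is at most half the distance from $\mathbf s$ to any particle of $Y$, so only the particle nearest to the site can be displaced. Equation (7) therefore has at most $2^k$ terms, each requiring a few single-particle energies per site. Second, $\delta^2_{\boldsymbol\xi}\beta\Psi\le\xi^2/h^2\le1$ throughout the window. Since an arithmetic mean is at least the geometric mean, the fraction in Eq. (5b) is at most $\exp(\delta^2_{\boldsymbol\xi}\beta\Psi)\le e$, however large the force at the site. Both kinds of weight thus obey

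$$0\le W(X\to Y)\le e\,\min\{\lambda(\mathbf s|Y),K(Y)\}.\tag{13}$$

The two entries of the minimum cannot both be very large: a large $\lambda$ means a low energy, which limits the curvature and hence $K$. Making this quantitative (Supplemental Material) gives our main result,

$$\boxed{\;\frac{\langle\hat D^2\rangle_{\mathbf s^m}}{D^2}\le\frac{C\,(\ell^{-d}+L^{\gamma})^{k}}{D},\qquad L=\ln(e+z),\qquad\gamma=\frac d2+\frac d\alpha.\;}\tag{14}$$

The constant $C$ depends only on $d$, $n$, the number of solutes and the constants in Eqs. (10) and (11). It is independent of the activity, the system size and the sites, and nothing is assumed about the phase or the decay of correlations. The number of independent snapshots needed for a relative standard error $\varepsilon$ is at most $\varepsilon^{-2}$ times the right-hand side, where $L\sim\beta\mu$ at large $\mu$.

Since the left-hand side is at least 1, setting $m=0$ also gives $\rho^{(n)}\le C(\ell^{-d}+L^\gamma)^n$. This replaces the activity in the classical bound $\rho^{(n)}\le z^n$ for repulsive potentials [17] by a power of its logarithm. In the Supplemental Material we construct confined fluids which attain this order, so no unbiased estimator can satisfy Eq. (14) in general with a smaller $\gamma$.

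Insertion behaves very differently. Suppose that $u\ge0$ and $-ru'\ge\alpha u$, as for the WCA potential, and fix $\theta$ with $2d/(\alpha+d)<\theta<1$. In the bulk fluid, for any region $A$ whose mean particle number exceeds a constant,

$$\int_{A^n}\mathrm d\mathbf s^n\,\rho^{(m)}\langle\hat I^2\rangle_{\mathbf s^m}\ge c\,(\rho|A|)^n\rho^k\,(z/\rho)^{k(1-\theta)},\tag{15}$$

with $c>0$ independent of $z$. For the two-dimensional WCA fluid, $1-\theta$ may be any positive number below $5/7$. As $\rho\le CL^\gamma$, the site-averaged noise of every member of the insertion hierarchy grows exponentially with $\beta\mu$, even when only one particle is inserted. By Eq. (14), the same integral for $\hat D$ grows at most polynomially. Making $M$ insertions per snapshot does not remove this cost, since averaging $M$ non-negative trials lowers the second moment by at most a factor $M$.

In a homogeneous fluid we can do better by letting existing particles set the orientation. The first vertex is an existing particle. The second is displaced only radially, onto the sphere of radius $r$ about the first. The third is displaced only within the plane of the triangle, onto the nearest point with the required side lengths. For $g^{(2)}$ with $\chi\equiv1$, this gives

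$$g^{(2)}(r)=\frac1{\rho\langle N\rangle}\bigg\langle\sum_{i\ne j}\frac{\Theta(h_{ij}-|r_{ij}-r|)}{2h_{ij}\,d\,\omega_d\,r_{ij}^{d-1}}\;\frac{2e^{-\beta\Psi_j(r)}}{e^{-\beta\Psi_j(r_{ij})}+e^{-\beta\Psi_j(2r-r_{ij})}}\bigg\rangle.\tag{16}$$

Here $\Psi_j(r')$ is the energy of particle $j$ when slid radially to a distance $r'$ from $i$, and $h_{ij}\le r/2$ is the window radius at the target point, calculated without $j$. The first factor resembles an ordinary histogram, and the second removes its bias exactly.

The general weights are given in the Supplemental Material. With the switch of Eq. (12), the estimates $\hat g^{(n)}=\hat D/\rho^{n-1}$ from a single reference particle satisfy

$$\frac{\langle[\hat g^{(2)}]^2\rangle_{\mathbf s_1}}{[g^{(2)}]^2}\le\frac{C\,L^{1/2}}{g^{(2)}},\qquad\frac{\langle[\hat g^{(3)}]^2\rangle_{\mathbf s_1}}{[g^{(3)}]^2}\le\frac{C\,L^{3/2}}{g^{(3)}}.\tag{17}$$

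These bounds hold for $d\ge2$, any separation or non-degenerate triangle, and all densities above a fixed $\rho_0>0$. The constant now depends also on $\rho_0$ and the side lengths.

To compare with force sampling, we use a solvable model of a caged particle. It has $q$ coordinates and energy $\beta\Psi=\Gamma|\mathbf x-\mathbf c|^2/2$, and the cage centre $\mathbf c$ is distributed uniformly over a unit cube centred on the site $\mathbf s=\mathbf 0$. The mean density at the site is at most 1, and tends to 1 for stiff cages.

Any estimator which is unbiased for each $\mathbf c$ has a second moment of at least $\int\mathrm d\mathbf c\,\rho(\mathbf 0|\mathbf c)^2$, which is asymptotically $(\Gamma/4\pi)^{q/2}$. Displacement with $h=(2/\Gamma)^{1/2}$ has weights at most $eK$, and hence a second moment of at most $e(\Gamma/2)^{q/2}/\omega_q$. It is therefore within a constant factor of the optimum.

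Integrating by parts once in each coordinate gives instead the estimator $\prod_i\Theta(-x_i)\beta F_i$, where $\mathbf F$ is the force. Using $\langle\beta^2F_i^2\rangle=\Gamma$ and the symmetry $(x_i,c_i)\to(-x_i,-c_i)$, its second moment is $(\Gamma/2)^q$, which has twice the exponent. The Green's-function form $-\beta\mathbf F\cdot\mathbf x/(q\omega_q|\mathbf x|^q)$ has infinite variance for $q\ge2$, because $|\mathbf x|^{2-2q}$ is not integrable at the origin. Restricting force estimators to a tuned window [18] can narrow this gap, although we know of no counterpart of Eq. (14) for them.

Several ingredients have precedents. Reweighting samples to a fixed point underlies Chen's estimator of marginal densities [19], symmetrisation by reflection is used in warp bridge sampling [20], and switching between exact estimators is a form of multiple importance sampling [21]. Thoma has used averages over local displacements to bound the correlation functions of Coulomb gases [22]. What is new here is the hierarchy built from Eqs. (5) and (12), together with the bounds on its noise and on that of insertion.

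When is displacement worthwhile? For repulsive potentials, $\langle\hat D^2\rangle\le(2e)^k\langle\hat I^2\rangle$ at every state point, so it loses at most a constant factor and gains exponentially at large $\mu$. We have not optimised the constants or performed simulations, so the size of the gain at a given density remains to be measured. With many-body forces or fixed particle number, we have proved exactness but no bound on the noise. The softness of the core is essential to Eq. (14): fixed hard spheres can enclose a cavity of volume $1/z$, in which $\rho^{(1)}=z/2$.

*Conclusion*—Allowing test particles to be displaced as well as inserted gives non-negative, bin-free measurements of distribution functions of any order. For soft-core fluids, it replaces the exponential growth of the noise with chemical potential by a power law. This offers a route to testing closures for $g^{(3)}$ and $g^{(4)}$ at specified configurations in dense and inhomogeneous fluids.

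---

# Supplemental Material

The fluid occupies a bounded container or a periodic cube, the latter large enough that the neighbourhoods considered below do not overlap their images. The positive constants $C$ and $c$ may change from line to line, but never depend on $z$ or the system size.

## Local Occupancy

We first show that the number $\mathcal N$ of mobile particles in any fixed number of balls of fixed radius obeys

$$\langle\mathcal N^p\rangle\le C_pL^p\qquad(p>0),\tag{S1}$$

in the presence of $n_0$ fixed particles at arbitrary positions. This is a superstability estimate [23] with its dependence on $z$ made explicit. The argument follows the exponential-moment method of Ref. [24].

Divide space into cubes of side $\delta<d^{-1/2}$, with $N_i$ mobile particles in cube $i$. By Eq. (10), every pair has $\beta u\ge-b$, and a pair in the same cube has

$$\beta u\ge4\tau\equiv a(\delta\sqrt d)^{-\alpha}-b.$$

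Each cube interacts with at most $\nu=(2/\delta+3)^d$ others. Since $\alpha>d$, we have $\tau\ge b\nu$ for all $\delta$ up to some $\delta_0$. We choose $\delta\in[\delta_0/2,\delta_0]$ to fit the box.

Hold the particles outside cube $i$ fixed, and let $j$ run over the cubes interacting with it. Using $2NN_j\le N^2+N_j^2$, the energy of placing $N$ particles in cube $i$, in units of $k_{\rm B}T$, is at least

$$2\tau N(N-1)-bN\sum_jN_j-b(n_0+1)N\;\ge\;\tfrac32\tau N^2-\frac{\tau}{2\nu}\sum_jN_j^2-CN.$$

The conditional partition function is at least 1, and $z\delta^d\le e^L$. The conditional average of $e^{\tau N_i^2}$ is therefore at most

$$\exp\Big(\frac{\tau}{2\nu}\sum_jN_j^2\Big)\sum_{N\ge0}\frac{e^{(L+C)N-\tau N^2/2}}{N!}\le\exp\Big(CL^2+\frac{\tau}{2\nu}\sum_jN_j^2\Big).\tag{S2}$$

Let $Q=\max_i\langle e^{\tau N_i^2}\rangle$. This is finite, because the same inequalities bound the total energy by $\beta U\ge\sum_i(\tfrac32\tau N_i^2-CN_i)$. Averaging Eq. (S2) and applying Hölder's inequality gives $Q\le e^{CL^2}Q^{1/2}$, so $Q\le e^{2CL^2}$.

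The probability that $N_i\ge x$ is thus at most $e^{2CL^2-\tau x^2}$, whence $\langle N_i^p\rangle\le C_pL^p$. The balls are covered by a bounded number of cubes, and Eq. (S1) follows.

## Noise of the Displacement Method

**Proof of Eq. (14).** Let $\mathcal N(Y)$ count the particles of $Y$ within a distance 2 of at least one site. For a given site $\mathbf s$, let $S=\sum|\mathbf y-\mathbf s|^{-\alpha}$, summed over all mobile and fixed particles within a distance 2. Particles at distances between 1 and 2 contribute at most 1 each to $S$, so Eq. (10) gives

$$\beta\Psi(\mathbf s|Y)\ge aS-C(1+\mathcal N).$$

Suppose that $\lambda(\mathbf s|Y)$ exceeds a fixed positive constant. Then $\beta\Psi\le L+C$, and hence

$$S\le C(L+\mathcal N),\qquad h^{-2}\le\ell^{-2}+BS^{1+2/\alpha}\le\ell^{-2}+C(L+\mathcal N)^{1+2/\alpha}.\tag{S3}$$

Here we used $\sum x_i^p\le(\sum x_i)^p$ for $x_i\ge0$ and $p=1+2/\alpha$.

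Either $\lambda\le1$ or Eq. (S3) applies. In both cases,

$$\min\{\lambda,K\}\le Cf(\mathcal N),\qquad f(\mathcal N)=\ell^{-d}+(L+\mathcal N)^\gamma.$$

Each step of Eq. (7) has at most two non-zero weights and never increases $\mathcal N$. Equation (13) therefore gives $\hat D(X)\le Cf(\mathcal N(X))^k$ for every snapshot. At most $k$ particles are removed along any term of Eq. (7), so $\mathcal N(X)\le\mathcal N(Y_n)+k$. Bounding one factor of $\hat D^2$ in this way,

$$\hat D^2\le C\,\hat D\big[f(\mathcal N+k)^k\big].$$

We average using Eq. (8), and apply Eq. (S1) with the particles at $\mathbf s^n$ counted among the fixed ones:

$$\langle\hat D^2\rangle_{\mathbf s^m}\le CD\,\langle f(\mathcal N+k)^k\rangle_{\mathbf s^n}\le CD\,(\ell^{-d}+L^\gamma)^k.\tag{S4}$$

This is Eq. (14).

**Comparison with insertion at any state point.** If $u\ge0$, removing particles cannot decrease $\lambda$. By Eq. (13), each term of $\hat D$ is then at most $e^k\hat I(Y_n)$. There are at most $2^k$ terms, so the Cauchy–Schwarz inequality gives $\hat D^2\le(2e)^k\hat D[\hat I]$. By Eq. (8), the average of $\hat D[\hat I]$ is $D\langle\hat I\rangle_{\mathbf s^n}$. Equation (8) with $\chi\equiv0$ gives

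$$D\langle\hat I\rangle_{\mathbf s^n}=\langle\hat I^2\rangle_{\mathbf s^m},\tag{S5}$$

so $\langle\hat D^2\rangle_{\mathbf s^m}\le(2e)^k\langle\hat I^2\rangle_{\mathbf s^m}$.

## Optimality of the Exponent

Take the WCA or Lennard-Jones potential and large $z$. Fix $2d$ solutes at $\pm r_*\mathbf e_i$, where the $\mathbf e_i$ are the coordinate unit vectors. Choose $r_*$ so that $2d\beta u(r_*)=\frac12\ln z$, which makes it of order $L^{-1/\alpha}$. Confine the fluid to a ball of radius $\ell=\zeta r_*$ about the origin, with $\zeta$ a small constant.

By cubic symmetry, the function $\sum_{i,\pm}|\mathbf x\pm\mathbf e_i|^{-\alpha}$ has zero gradient at the origin, and its Hessian there is $2\alpha(\alpha+2-d)>0$ times the identity. The remaining terms of $u$, and their first two derivatives, are relatively negligible as $r_*\to0$. For small enough $\zeta$ we therefore have, throughout the ball,

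$$\beta\Psi(\mathbf x|\emptyset)\ge\tfrac12\ln z+cr_*^{-\alpha-2}x^2.$$

The one-particle term of the grand partition function $\Xi$ is then at most $Cz^{1/2}L^{-\gamma}$.

Reducing $\zeta$ if necessary, any two mobile particles have $\beta u\ge a(2\zeta r_*)^{-\alpha}-b\ge2\ln z$. The $N$-particle term for $N\ge2$ is then at most $z^{N-N(N-1)}/N!\le1/N!$. Keeping only the empty configuration in Eq. (2),

$$\rho^{(1)}(\mathbf 0)\ge\frac{z^{1/2}}{\Xi}\ge\frac{z^{1/2}}{e+Cz^{1/2}L^{-\gamma}}\ge cL^\gamma.$$

Place the $k$ sites at the centres of $k$ such cavities, out of range of each other and of $\mathbf s^m$. Then $D\ge cL^{k\gamma}$, and every unbiased estimator has a second moment of at least $D^2\ge cDL^{k\gamma}$. Since $\ell^{-d}=O(L^{d/\alpha})=o(L^\gamma)$, Eq. (14) fails for this system if $\gamma$ is replaced by any smaller exponent.

## Noise of the Insertion Methods

We consider a homogeneous fluid in the thermodynamic limit, with $u\ge0$ and $-ru'\ge\alpha u$. For the WCA potential, $u=\epsilon(v-1)^2$ with $v=2(\sigma/r)^6\ge1$, so $-ru'=12\epsilon v(v-1)\ge12u$ as required.

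Let $\bar u$ be the mean potential energy per particle, and let $\beta\mu_{\rm ex}=\ln(z/\rho)$. In terms of the excess entropy per particle and the excess pressure,

$$\mu_{\rm ex}=\bar u-Ts_{\rm ex}+p_{\rm ex}/\rho.$$

The excess entropy is non-positive, and the virial equation gives $p_{\rm ex}/\rho\ge(\alpha/d)\bar u$. Hence $\mu_{\rm ex}\ge(1+\alpha/d)\bar u$. The interaction energy $\psi_i\ge0$ of a particle with all the others therefore has mean $2\bar u\le\eta\mu_{\rm ex}$, where $\eta=2d/(\alpha+d)$.

Let $N_\theta$ count the particles in $A$ with $\psi_i\le\theta\mu_{\rm ex}$. Markov's inequality gives

$$\langle N_\theta\rangle\ge(1-\eta/\theta)\rho|A|.$$

By Eq. (S5), the left-hand side of Eq. (15) equals $\int_{A^n}\mathrm d\mathbf s^n\rho^{(n)}\langle\hat I\rangle_{\mathbf s^n}$. This is the average of a sum over ordered $n$-tuples of distinct particles in $A$. Each tuple contributes $z^ke^{-\beta E}$, where $E$ is the energy of adding its last $k$ members to the rest of the system. Because $u\ge0$, $E$ is at most the sum of their $\psi_i$.

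Keep only the tuples whose members are all counted by $N_\theta$. There are at least $(N_\theta-n+1)_+^n$ of these, where $x_+=\max(x,0)$, and this is a convex function of $N_\theta$. By Jensen's inequality,

$$\int_{A^n}\mathrm d\mathbf s^n\,\rho^{(m)}\langle\hat I^2\rangle_{\mathbf s^m}\ge z^k(z/\rho)^{-k\theta}\,\big(\langle N_\theta\rangle-n+1\big)_+^n.$$

For $\rho|A|\ge2n/(1-\eta/\theta)$, this gives Eq. (15) with $c=[(1-\eta/\theta)/2]^n$.

## Homogeneous Fluids

We use a periodic box without fields or solutes, and average $g^{(n)}$ over orientations as usual.

**Weights.** Given the earlier vertices, the allowed positions of the next form a sphere $\mathcal S$ of dimension $d-q$, radius $R$ and measure $|\mathcal S|$. For the second vertex, $q=1$ and $R=r$. For the third, $q=2$ and $R$ is the height of the triangle. In two dimensions the latter set consists of two points, and $|\mathcal S|=2$. We take $\ell=\min\{1,R/2\}$.

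A position within $\ell$ of $\mathcal S$ can be written uniquely as $\mathbf x=\mathbf s+\boldsymbol\xi$, with $\mathbf s$ the nearest point of $\mathcal S$ and $\boldsymbol\xi$ in the $q$-dimensional normal space. The volume element is $J\,\mathrm d\mathbf s\,\mathrm d\boldsymbol\xi$, where

$$J=(R_{\mathbf x}/R)^{d-q}\ge2^{-d}.$$

Here $R_{\mathbf x}$ is the distance of $\mathbf x$ from the first vertex if $q=1$, or from the line through the first two vertices if $q=2$.

We use Eqs. (5) and (12) with three changes: we set $K=1/(|\mathcal S|\omega_qh^q)$, divide Eq. (5b) by $J$, and draw $\mathbf s$ uniformly from $\mathcal S$ in Eq. (5a). Equation (1), followed by the reflection $\boldsymbol\xi\to-\boldsymbol\xi$ at each $\mathbf s$, gives Eq. (6) averaged uniformly over $\mathcal S$, with $G$ allowed to depend on $\mathbf s$. Iteration gives the orientational average of Eq. (8), with $D=\rho^{n-1}g^{(n)}$. The case $n=2$, $\chi\equiv1$ is Eq. (16).

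**Sum of the weights.** Let $\mathcal N$ now count the particles of $X$ in a fixed ball about the first vertex, large enough to contain every point within a distance 2 of any possible site. A displacement requires $\lambda>K\ge1/(|\mathcal S|\omega_q)$, so Eq. (S3) applies to it. For an insertion, either $\lambda\le1$ or Eq. (S3) applies again. Every weight is thus at most $C(L+\mathcal N)^{q/2+q/\alpha}$.

Several particles may now contribute displacement terms. Let two of them be $\mathbf x=\mathbf s+\boldsymbol\xi$ and $\mathbf x'=\mathbf s'+\boldsymbol\xi'$, and put $\Delta=|\mathbf s-\mathbf s'|$. Each window radius is at most half the distance from its site to the other particle, so

$$2|\boldsymbol\xi|<\Delta+|\boldsymbol\xi'|,\qquad2|\boldsymbol\xi'|<\Delta+|\boldsymbol\xi|.$$

Both displacements are therefore smaller than $\Delta$, and $|\mathbf x'-\mathbf s|<2\Delta$. On the other hand, the bound on $S$ in Eq. (S3) gives $|\mathbf x'-\mathbf s|\ge c(L+\mathcal N)^{-1/\alpha}$.

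The target points are thus separated by at least half this distance, and at most $C(L+\mathcal N)^{(d-q)/\alpha}$ of them fit on $\mathcal S$. The weights of one step consequently sum to at most $C(L+\mathcal N)^{q/2+d/\alpha}$. Using this in place of $f$ in the derivation of Eq. (S4), and dividing by $\rho^{2(n-1)}$, we find

$$\langle[\hat g^{(2)}]^2\rangle_{\mathbf s_1}\le Cg^{(2)}L^{1/2}\,\frac{L^{d/\alpha}}{\rho},\qquad\langle[\hat g^{(3)}]^2\rangle_{\mathbf s_1}\le Cg^{(3)}L^{3/2}\Big(\frac{L^{d/\alpha}}{\rho}\Big)^2.\tag{S6}$$

**Density.** It remains to bound $L^{d/\alpha}/\rho$. Choose $r_0$ with $\rho\omega_dr_0^d=1/4$. The probability of finding a particle within $r_0$ of a given point is at most $1/4$. The sum of $a'r^{-\alpha}$ over the more distant particles has mean at most $C\rho r_0^{d-\alpha}=C'\rho^{\alpha/d}$, and it exceeds $4C'\rho^{\alpha/d}$ with probability at most $1/4$.

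By Eq. (10), $\beta\Psi\le4C'\rho^{\alpha/d}$ with probability at least $1/2$. Equation (2) then gives

$$\rho\ge\tfrac12z\exp(-4C'\rho^{\alpha/d}).$$

Hence $L\le C\rho^{\alpha/d}$ for $\rho\ge\rho_0$, and Eq. (S6) reduces to Eq. (17).
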